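\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Wsp}{\mathcal{W}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\poly}{\operatorname{poly}}

\title{A quadratically convergent Newton method of polynomial cost for convex nonlinear semidefinite programming without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every convex nonlinear semidefinite program with polynomial data can be solved by a quadratically convergent Newton-type method whose iterations cost polynomially many operations. No constraint qualification, second order condition, strict complementarity or uniqueness is assumed, and a Lagrange multiplier need not exist. The variable may also be confined to any convex semialgebraic body. The method does not work on the KKT system. From an ellipsoid that approximates a small level set, it builds a polynomial system, no larger than the dense input, that has a nonsingular zero representing an optimal solution. Nonsingularity holds because a kernel vector of the Jacobian would generate a polynomial flow that leaves a bounded open set invariant. A globalized version reaches distance $\varepsilon$ from an optimal solution in $C+\poly(N)\log\log(1/\varepsilon)$ operations, where $N$ is the input size and only the additive term $C$ depends on the degeneracy of the problem.
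\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sym^n$ be the space of real symmetric $n\times n$ matrices and $\Sym^n_+$ its positive semidefinite cone. We study the problem
\begin{equation}\label{P}
\min\ f(x)\qquad \text{s.t.}\qquad G(x)\in\Sym^n_+,\quad x\in S,
\end{equation}
under the following standing assumption.

\begin{assumption}\label{ass}
The set $S\subseteq\R^m$ is compact and convex with nonempty interior, and its boundary lies in the union of the zero sets of nonzero polynomials $p_1,\dots,p_r$. The function $f$ is a polynomial that is convex on $S$. The map $G:\R^m\to\Sym^n$ is polynomial and concave on $S$ in the L\"owner order. All these polynomials have degree at most $k$, where $k\ge2$. The problem is feasible.
\end{assumption}

We measure the input by $N:=(n^2+r+1)\binom{m+k}{k}$, which bounds the number of its coefficients. An affine equation can be written as two diagonal entries of $G$. Taking a large ball for $S$ therefore gives the convex nonlinear semidefinite program (NLSDP) with polynomial data, including linear and convex quadratic semidefinite programming (SDP). The $p_i$ need not be concave, so $S$ can be any convex semialgebraic body. Such a body need not be a projection of a spectrahedron \cite{Sch}.

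When the constraint $x\in S$ is absent, the Karush--Kuhn--Tucker (KKT) conditions are equivalent to the nonsmooth equation
\begin{equation}\label{KKT}
F(x,\Gamma):=\begin{bmatrix}\nabla f(x)+G'(x)^*\Gamma\\ -G(x)+\Pi_{\Sym^n_+}(G(x)+\Gamma)\end{bmatrix}=0,
\end{equation}
where $\Pi_{\Sym^n_+}$ is the metric projection. The semismooth Newton method \cite{QS} converges quadratically if all generalized Jacobians of $F$ at the solution are nonsingular. At a local minimizer satisfying Robinson's constraint qualification, nonsingularity of the Clarke Jacobian amounts to constraint nondegeneracy together with the strong second order sufficient condition \cite{Sun}. Feng, Ding and Li \cite{FDL} asked whether this regularity can be dispensed with. By adding an eigenvalue correction step, they showed that either of the two conditions may be replaced by a weak version. Bao, Ding, Feng and Li \cite{BDFL} then gave a globalized stratified Gauss--Newton method, which is quadratically convergent under the second order sufficient condition and the strict Robinson constraint qualification. These results still require a suitable derivative of $F$ to be injective, and this fails in general.

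Less is known beyond that range. For linear SDP, error bounds can have exponentially small exponents \cite{Stu}, and the central path becomes analytic only after a substitution $\mu\mapsto\mu^\rho$, where $\rho$ can be exponentially large \cite{BM}. Mohammad-Nezhad, Sampourmahani and Terlaky \cite{MST} recently obtained superlinear convergence for strictly feasible linear SDP without strict complementarity. They use predictors of order at least $\rho$ and assume a uniform regularity condition on them. General algebraic methods need no regularity, but they are expensive. Each stage of the deflation in \cite{LVZ} roughly doubles the number of unknowns. The cost of Lecerf's iteration \cite{Lec} grows with the multiplicity of the root, which can be exponential in $m$. Renegar's algorithm \cite{Ren} depends on the accuracy only through $\log\log(1/\varepsilon)$, but with a factor exponential in the number of variables. This leaves the following question.

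\begin{quotation}\em
Is there a quadratically convergent method, with polynomial cost per iteration, that needs no regularity condition at all?
\end{quotation}

We answer it affirmatively for every problem satisfying Assumption~\ref{ass}. Our results are as follows.
\begin{itemize}
\item[(a)] There is a system of at most $N$ polynomial equations of degree at most $k+2$, in at most $N$ unknowns, with a zero that represents an optimal solution and at which the Jacobian is injective (Theorems~\ref{thm:inj} and~\ref{thm:local}).
\item[(b)] The system and a starting point can be read off from an ellipsoid approximating any sufficiently small level set. The Gauss--Newton method then converges Q-quadratically with $\poly(N)$ operations per iteration. No eigenvalue threshold, rank or exponent has to be supplied (Theorem~\ref{thm:local}).
\item[(c)] A single globally convergent algorithm reaches distance $\varepsilon$ from an optimal solution in $j_0+\log_2\log_2(1/\varepsilon)$ iterations of polynomial cost, where $j_0$ depends on the problem but not on $\varepsilon$ (Theorem~\ref{thm:global}).
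\item[(d)] If \eqref{KKT} has a solution, then a KKT pair is also represented by a nonsingular zero of a system of polynomial size (Corollary~\ref{cor:kkt}).
\end{itemize}

The idea is to magnify a small level set until it is round. Since the data stay bounded under this magnification, many of their Taylor coefficients vanish in suitable coordinates. We take the vanishing of these coefficients as our equations, and the origin and axes of the coordinates as our unknowns. If the Jacobian had a kernel, the magnified problem would have a unipotent symmetry, and boundedness of the level set rules this out.

Several ingredients have precedents. Affine rescaling of convex sets at flat points is classical in complex analysis \cite{Fra,McN}. Adding the vanishing of derivatives to a singular system is the principle of deflation \cite{LVZ}. Treating a subspace as an unknown is familiar from eigenvalue optimization \cite{OW}. Our injectivity theorem is in the spirit of Kempf's uniqueness theorem for destabilizing flags \cite{Kem}, although we do not use that theorem.

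We work in exact real arithmetic with spectral decompositions. We give no bound on $j_0$, so our results do not yield a polynomial-time algorithm for exact SDP. We also need convexity and polynomial data, so they do not contain the results of \cite{FDL,BDFL} on nonconvex twice differentiable problems.

Section~\ref{sec:pre} collects preliminary facts. Section~\ref{sec:sys} constructs the system and proves that its Jacobian is injective. Section~\ref{sec:alg} presents the method and its convergence analysis. Examples follow in Section~\ref{sec:ex} and conclusions in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

We use the following notation.
\begin{itemize}
\item $\Ball$ is the closed Euclidean unit ball. Matrices that are treated as unknowns carry the Frobenius norm.
\item $[p]_\alpha$ is the coefficient of the monomial $y^\alpha$ in a polynomial $p(y)$.
\item For $t>0$ and a vector $a$, we put $t^a:=\Diag(t^{a_1},t^{a_2},\dots)$.
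\item For positive numbers or positive semidefinite matrices, $A\asymp A'$ means $C^{-1}A\preceq A'\preceq CA$ for all small $t$. The constant $C$ may depend on the problem and on the number $\kappa$ fixed below, but not on $t$.
\end{itemize}
Two standard facts will be used often.
\begin{itemize}
\item[(F1)] A positive semialgebraic function on $(0,1]$ is $\asymp t^e$ for some rational $e$, and a bounded one has a limit as $t\downarrow0$ \cite{BCR}.
\item[(F2)] Suppose a compact set lies in $C\Ball$ and contains a ball of radius $1/C$. For polynomials of degree at most $k$, the maximum modulus on this set is comparable to the largest modulus of a coefficient, with constants depending only on $C$, $m$ and $k$.
\end{itemize}
The set $S$ is semialgebraic, since it is the closure of a union of connected components of $\{p_1\cdots p_r\ne0\}$.

\subsection{Level sets and their roundings}

Let $f^*$ be the optimal value of \eqref{P}. For $t\ge0$ define
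\[
K_t:=\{x\in S\mid G(x)+tI\succeq0,\ f(x)\le f^*+t\}.
\]
These compact convex sets decrease to the optimal set $K_0\neq\emptyset$ as $t\downarrow 0$. For $t>0$ the set $K_t$ has nonempty interior, because it contains all points of $S$ near $K_0$. Convexity gives
\begin{equation}\label{shrink}
(1-\theta)x^*+\theta K_t\subseteq K_{\theta t}\qquad(x^*\in K_0,\ 0\le\theta\le1).
\end{equation}

\begin{definition}
A pair $(z,B)$, with $z\in\R^m$ and $B\in\R^{m\times m}$ invertible, is a \emph{$\kappa$-rounding} of a convex body $K$ if $z+\kappa^{-1}B\Ball\subseteq K\subseteq z+B\Ball$.
\end{definition}

We fix $\kappa\ge m$. By John's theorem \cite{John}, the ellipsoid of maximal volume in $K_t$ provides a $\kappa$-rounding $(z(t),B(t))$. This ellipsoid is unique, so $z(t)$ and $B(t)B(t)^T$ are semialgebraic in $t$.

\begin{lemma}\label{lem:round}
Let $(z,B)$ be a $\kappa$-rounding of $K_t$.
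\begin{itemize}
\item[(i)] Every $x\in K_t$ satisfies $G(x)+tI\preceq(\kappa+1)(G(z)+tI)$. In particular, $tI\preceq(\kappa+1)(G(z)+tI)$.
\item[(ii)] If $t'\in\{t,t/2\}$ and $(z',B')$ is a $\kappa$-rounding of $K_{t'}$, then $B'B'^T\asymp BB^T$ and $G(z')+t'I\asymp G(z)+tI$, with constants depending only on $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The point $x':=z-(x-z)/\kappa$ lies in $K_t$, and $z=(x+\kappa x')/(\kappa+1)$. The first inequality follows from the concavity of $G$. For the second, take $x\in K_0$.

(ii) We have $2\kappa^{-1}B\Ball\subseteq K_t-K_t\subseteq2B\Ball$, and likewise for $B'$ and $K_{t'}$. By \eqref{shrink},
\[
\tfrac12(K_t-K_t)\subseteq K_{t'}-K_{t'}\subseteq K_t-K_t .
\]
This gives the first relation. Since $z'\in K_t$, part (i) gives $G(z')+t'I\preceq(\kappa+1)(G(z)+tI)$. Conversely, for $x^*\in K_0$ the point $x:=(x^*+z)/2$ lies in $K_{t'}$ and satisfies $G(x)+t'I\succeq\frac12(G(z)+tI)$. Now apply (i) to $K_{t'}$.
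\end{proof}

\subsection{Semialgebraic families of positive definite matrices}

The eigenvectors of a family of matrices usually move with the parameter. The next lemma shows that a doubling condition allows us to freeze them.

\begin{lemma}\label{lem:diag}
Let $M(t)$, $0<t\le1$, be a semialgebraic family of positive definite matrices with $M(t/2)\asymp M(t)$. Then $M(t)\asymp Q\,t^{2e}Q^T$ for a constant orthogonal matrix $Q$ and a rational vector $e$.
\end{lemma}

\begin{proof}
For $v\ne0$, define $\omega(v)$ by $v^TM(t)v\asymp t^{2\omega(v)}$, using (F1), and put $\omega(0):=\infty$. By the triangle inequality, the sets $\{v\mid\omega(v)\ge c\}$, $c\in\R$, form a chain of subspaces. Choose an orthogonal matrix $Q$ such that each of these subspaces is spanned by some of the columns $Q_i$, and put $e_i:=\omega(Q_i)$. A nonzero combination of columns that share one exponent $e_i$ then has $\omega=e_i$.

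The matrix $\widetilde M(t):=t^{-e}Q^TM(t)Q\,t^{-e}$ is positive definite with bounded diagonal. By (F1) it converges to some $M_0\succeq0$, and it suffices to show that $M_0$ is nonsingular. The doubling condition reads $\widetilde M(t/2)\asymp2^e\widetilde M(t)2^e$. In the limit, $M_0$ and $2^eM_02^e$ have the same kernel, so $\ker M_0$ is invariant under the diagonal matrix $2^e$. If this kernel were nonzero, it would contain an eigenvector $v$ of $2^e$. Such a vector is supported on indices that share one exponent $e_i$, so
\[
v^T\widetilde M(t)v=t^{-2e_i}(Qv)^TM(t)(Qv)\asymp1 .
\]
This contradicts $M_0v=0$.
\end{proof}

\section{Existence of a nonsingular system}\label{sec:sys}

\subsection{Exponents and frames}

\begin{proposition}\label{prop:exp}
There are orthogonal matrices $U_*$, $P_*$ and exponents
\[
0\le a_1\le\dots\le a_m,\qquad b_1\le\dots\le b_n\le\tfrac12,\qquad c_0\le1,\quad c_1,\dots,c_r,
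\]
such that, uniformly over all $\kappa$-roundings $(z,B)$ of $K_t$,
\begin{gather}
BB^T\asymp U_*t^{2a}U_*^T,\qquad G(z)+tI\asymp P_*t^{2b}P_*^T,\label{exp1}\\
t+\max_{K_t}|f-f^*|\asymp t^{c_0},\qquad\max_{K_t}|p_i|\asymp t^{c_i}\quad(1\le i\le r).\label{exp2}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:round}, the families $B(t)B(t)^T$ and $G(z(t))+tI$ satisfy the hypotheses of Lemma~\ref{lem:diag}. This gives \eqref{exp1} for John's rounding, and Lemma~\ref{lem:round}(ii) extends it to all $\kappa$-roundings. We have $a_i\ge0$ because $S$ is bounded, and $b_j\le\frac12$ by Lemma~\ref{lem:round}(i). Finally, \eqref{exp2} and $c_0\le1$ follow from (F1).
\end{proof}

\begin{definition}
A \emph{frame} is a triple $(\bar x,\bar U,\bar P)$ in which $\bar x\in K_0$, the matrices $\bar U$ and $\bar P$ are orthogonal, $U_*^T\bar U$ commutes with $\Diag(a)$, and $P_*^T\bar P$ commutes with $\Diag(b)$. The set of frames is denoted by $\Fr$.
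\end{definition}

The set $\Fr$ is compact, and \eqref{exp1} remains true with $\bar U,\bar P$ in place of $U_*,P_*$. In a given frame we write the data as
\[
\widehat G(y):=\bar P^TG(\bar x+\bar Uy)\bar P,\qquad
\widehat p_0(y):=f(\bar x+\bar Uy)-f^*,\qquad
\widehat p_i(y):=p_i(\bar x+\bar Uy)\quad(i\ge1).
\]
We call $\langle a,\alpha\rangle$ the \emph{weight} of $y^\alpha$. The \emph{excess} of a term $y^\alpha$ is $\langle a,\alpha\rangle-b_j-b_l$ in the $(j,l)$ entry of the matrix polynomial, and $\langle a,\alpha\rangle-c_i$ in the $i$th scalar polynomial.

\subsection{The magnified problem}

Let $G^\circ$ and $p_i^\circ$ consist of the terms of excess zero in $\widehat G$ and $\widehat p_i$. Let $E$ be the diagonal matrix with $E_{jj}=1$ if $b_j=\frac12$ and $E_{jj}=0$ otherwise. Define
\[
H:=G^\circ+E,\qquad h:=\begin{cases}1-p_0^\circ&\text{if }c_0=1,\\-p_0^\circ&\text{if }c_0<1.\end{cases}
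\]

\begin{proposition}\label{prop:limit}
The following statements hold in every frame.
\begin{itemize}
\item[(i)] The polynomials $\widehat G,\widehat p_0,\dots,\widehat p_r$ have no terms of negative excess.
\item[(ii)] The open set
\[
O:=\{y\in\R^m\mid H(y)\succ0,\ h(y)>0,\ p_i^\circ(y)\ne0\ \ (1\le i\le r)\}
\]
has a nonempty bounded connected component.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\widetilde K_t:=t^{-a}\bar U^T(K_t-\bar x)$ and $y_t:=t^{-a}\bar U^T(z(t)-\bar x)$. By \eqref{exp1} and $\bar x\in K_t$, there is a constant $C$ such that
\begin{equation}\label{sandwich}
y_t+C^{-1}\Ball\subseteq\widetilde K_t\subseteq C\Ball
\end{equation}
for all small $t$. Consider the magnified data
\[
H_t(y):=t^{-b}\big(\widehat G(t^ay)+tI\big)t^{-b},\qquad
h_t(y):=t^{-c_0}\big(t-\widehat p_0(t^ay)\big),\qquad
q_{i,t}(y):=t^{-c_i}\widehat p_i(t^ay).
\]
By Lemma~\ref{lem:round}(i) and \eqref{exp1}, $H_t$ is bounded on $\widetilde K_t$ and $H_t(y_t)\asymp I$. By \eqref{exp2}, $h_t$ and $q_{i,t}$ are bounded on $\widetilde K_t$. So (F2) shows that all their coefficients are bounded as $t\downarrow0$.

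The magnification multiplies a term of excess $e$ by $t^e$. The shifts contribute $t^{1-2b_j}$ and $t^{1-c_0}$, which are bounded. This proves (i). It also shows that
\begin{equation}\label{conv}
H_t\to H,\qquad h_t\to h,\qquad q_{i,t}\to p_i^\circ
\end{equation}
coefficientwise. By \eqref{exp2}, the polynomial $p_i^\circ$ is nonzero for $i\ge1$, and also for $i=0$ if $c_0<1$. If $c_0=1$, then $h(0)=1$. So $h$ is a nonzero polynomial in both cases.

For (ii), pass to a sequence $t\downarrow0$ along which $y_t\to y_\infty$. Then $H(y_\infty)\succ0$. By \eqref{sandwich}, a fixed ball around $y_\infty$ eventually lies in $\widetilde K_t$, so $h\ge0$ on this ball. Choose a point $y^\circ$ of the ball at which $H\succ0$ and $h\,p_1^\circ\cdots p_r^\circ\ne0$. Then $y^\circ\in O$, and $y^\circ\in\widetilde K_t$ eventually. Let $\Omega$ be the component of $O$ that contains $y^\circ$.

Given $y\in\Omega$, join $y^\circ$ to $y$ by a path in $\Omega$. By \eqref{conv}, we eventually have $H_t\succ0$, $h_t>0$ and $q_{i,t}\ne0$ along the whole path. Its image under $y'\mapsto\bar x+\bar Ut^ay'$ starts in $S$ and does not meet the boundary of $S$, so it stays in $S$. Hence the image lies in $K_t$, and $y\in\widetilde K_t\subseteq C\Ball$.
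\end{proof}

\subsection{The system and its Jacobian}

We now regard Proposition~\ref{prop:limit}(i) as a set of equations for the frame. Let $\Wsp$ be the space of triples $w=(u,\Xi,W)\in\R^m\times\R^{m\times m}\times\R^{n\times n}$ such that
\[
u_i=0\ \text{ unless }a_i>0,\qquad\Xi_{il}=0\ \text{ unless }a_i>a_l,\qquad W_{jl}=0\ \text{ unless }b_j<b_l .
\]
The matrices $\Xi$ and $W$ are strictly triangular. For any triple $T=(z,U,P)$, not necessarily a frame, put
\begin{equation}\label{chart}
\begin{aligned}
G^w(y)&:=(I+W)^TP^T\,G\big(z+U(u+y+\Xi y)\big)\,P(I+W),\\
p_i^w(y)&:=p_i\big(z+U(u+y+\Xi y)\big)\qquad(0\le i\le r),
\end{aligned}
\end{equation}
where $p_0:=f$. Let $\Phi_T(w)$ be the vector of all coefficients of negative excess in $G^w_{jl}$ ($j\le l$) and in $p_0^w,\dots,p_r^w$, except for the constant term of $p_0^w$. Because of this exception, $\Phi_T$ does not involve $f^*$. The map $\Phi_T$ has at most $N$ components and at most $N$ unknowns, and its degree is at most $k+2$.

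\begin{theorem}\label{thm:inj}
For every frame $T\in\Fr$, we have $\Phi_T(0)=0$, and $\Phi_T'(0)$ is injective on $\Wsp$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:limit}(i). For the second, suppose that $\Phi_T'(0)w=0$ with $0\ne w=(u,\Xi,W)\in\Wsp$. The derivatives of \eqref{chart} at $0$ in the direction $w$ are
\begin{equation}\label{var}
\widehat G'(y)(u+\Xi y)+W^T\widehat G(y)+\widehat G(y)W
\qquad\text{and}\qquad
\widehat p_i'(y)(u+\Xi y).
\end{equation}

\emph{Step 1: extracting a symmetry.} Give $u_i$ the degree $a_i$, give $\Xi_{il}$ the degree $a_i-a_l$, and give $W_{jl}$ the degree $b_l-b_j$. On $\Wsp$ all these degrees are positive. In \eqref{var}, an entry of degree $d$ lowers the excess of every term on which it acts by exactly $d$. Indeed, $u_i$ acts through $\partial/\partial y_i$ and $\Xi_{il}$ through $y_l\,\partial/\partial y_i$, while $W_{jl}$ moves a term from row or column $j$ to row or column $l$.

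Let $\rho>0$ be the largest degree of a nonzero entry of $w$. Let $(\tilde u,\tilde\Xi,\tilde W)\ne0$ consist of the entries of degree $\rho$, and put $\xi(y):=\tilde u+\tilde\Xi y$. By Proposition~\ref{prop:limit}(i), the terms of excess $-\rho$ in \eqref{var} arise only from these entries acting on the terms of excess zero. Their coefficients are components of $\Phi_T'(0)w$, apart from the constant term for the objective. Therefore
\[
(G^\circ)'\xi+\tilde W^TG^\circ+G^\circ\tilde W=0,\qquad(p_i^\circ)'\xi=0\quad(i\ge1),\qquad h'\xi=\gamma
\]
identically in $y$, for some constant $\gamma$. Replacing $w$ by $-w$ if necessary, we may assume $\gamma\ge0$.

If $b_j=\frac12$, then no index $l$ has $b_l>b_j$, so row $j$ of $\tilde W$ is zero. Thus $E\tilde W=0$, and the first identity becomes
\begin{equation}\label{Hsym}
H'\xi+\tilde W^TH+H\tilde W=0 .
\end{equation}

\emph{Step 2: the flow is trivial.} Let $\Omega$ be a bounded component of $O$, and let $y(s)$ solve $\dot y=\xi(y)$ with $y(0)\in\Omega$. Since $\tilde\Xi$ is nilpotent, $y(s)$ is a polynomial in $s$. The identities above give
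\[
H(y(s))=e^{-s\tilde W^T}H(y(0))\,e^{-s\tilde W},\qquad
h(y(s))=h(y(0))+\gamma s,\qquad
p_i^\circ(y(s))=p_i^\circ(y(0))\quad(i\ge1).
\]
For $s\ge0$ the curve therefore stays in $O$, and hence in $\Omega$. A polynomial that is bounded on $[0,\infty)$ is constant. So $\xi$ vanishes on the open set $\Omega$, which means $\tilde u=0$ and $\tilde\Xi=0$.

\emph{Step 3: the congruence is trivial.} Fix $y\in\Omega$, so that $H=H(y)\succ0$. Now \eqref{Hsym} says that $H^{1/2}\tilde WH^{-1/2}$ is skew-symmetric. This matrix is also nilpotent, so it is zero. Thus $(\tilde u,\tilde\Xi,\tilde W)=0$, a contradiction.
\end{proof}

\section{A Gauss--Newton method with rounding}\label{sec:alg}

\subsection{The local method}

The exponents are unknown, but the definitions of $\Wsp$ and $\Phi_T$ use only comparisons between them. These comparisons can be made on a single rounding.

\begin{algo}\label{alg:local}
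The input is a level $t\in(0,1/3)$ and a $\kappa$-rounding $(z,B)$ of $K_t$.
\begin{enumerate}
\item Compute spectral decompositions
\[
BB^T=U\Diag(\sigma)^2U^T,\qquad G(z)+tI=P\Diag(\lambda)P^T,
\]
with $\sigma>0$ and $\lambda$ in nonincreasing order. Put $T:=(z,U,P)$, $\Theta:=\log(1/t)$ and
\[
\mu_0:=t+\max_{\alpha\ne0}\big|[f(z+Uy)]_\alpha\big|\sigma^\alpha,\qquad
\mu_i:=\max_\alpha\big|[p_i(z+Uy)]_\alpha\big|\sigma^\alpha\quad(i\ge1).
\]
\item Take as unknowns the entries $u_i$ with $\Theta\sigma_i<1$, the entries $\Xi_{il}$ with $\Theta\sigma_i<\sigma_l$, and the entries $W_{jl}$ with $\lambda_j>\Theta\lambda_l$. Fix all other entries of $w$ at zero.
\item Let $\Phi(w)$ consist of the following coefficients of \eqref{chart} with $|\alpha|\le k$: those $[G^w_{jl}]_\alpha$, $j\le l$, with $\sigma^\alpha>\Theta\sqrt{\lambda_j\lambda_l}$, and those $[p_i^w]_\alpha$ with $\sigma^\alpha>\Theta\mu_i$ and $(i,\alpha)\ne(0,0)$.
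\item Starting from $w^0:=0$, compute
\[
w^{j+1}:=w^j-\big(\Phi'(w^j)^T\Phi'(w^j)\big)^{-1}\Phi'(w^j)^T\Phi(w^j),\qquad x^{j+1}:=z+Uu^{j+1}.
\]
\end{enumerate}
\end{algo}

Substituting an affine map into a dense polynomial takes $\poly(N)$ operations, as one sees by computing the images of the monomials in order of increasing degree. Hence $\Phi$, $\Phi'$ and one iteration all cost $\poly(N)$ operations.

\begin{lemma}\label{lem:ident}
For all small $t$ and all $\kappa$-roundings of $K_t$, Steps 2 and 3 select exactly $\Wsp$ and $\Phi_T$. Moreover, $\operatorname{dist}(T,\Fr)\to0$ as $t\downarrow0$, uniformly over the roundings.
\end{lemma}

\begin{proof}
By \eqref{exp1} and the monotonicity of eigenvalues, $\sigma_i\asymp t^{a_i}$ and $\lambda_j\asymp t^{2b_j}$. In the coordinates $x=z+U\Diag(\sigma)y$, the set $K_t$ lies between $\kappa^{-1}\Ball$ and $\Ball$. So (F2) and \eqref{exp2} give $\mu_i\asymp t^{c_i}$ for $i\ge1$. They also give $\mu_0\asymp t^{c_0}$, because $K_0\subseteq K_t$ makes the oscillation of $f$ on $K_t$ comparable to $\max_{K_t}|f-f^*|$.

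Each of the finitely many tests thus compares $\Theta$ with a ratio that is $\asymp t^e$ for a fixed $e$. For small $t$, this ratio exceeds $\log(1/t)$ if and only if $e<0$. These are the conditions that define $\Wsp$ and $\Phi_T$.

By compactness, $\operatorname{dist}(z,K_0)\to0$. Since $Ut^{2a}U^T\asymp U_*t^{2a}U_*^T$, the matrix $t^{-a}U_*^TUt^a$ is bounded. Hence $(U_*^TU)_{il}\to0$ whenever $a_i>a_l$. Every limit of $U_*^TU$ is therefore orthogonal and block triangular. It is then block diagonal and commutes with $\Diag(a)$. The same argument applies to $P$.
\end{proof}

The system $\Phi_T=0$ is overdetermined in general, so we must still show that it has a solution.

\begin{lemma}\label{lem:zero}
Let $\eta>0$. For all small $t$ and all $\kappa$-roundings of $K_t$, the map $\Phi_T$ has a zero $\bar w=(\bar u,\bar\Xi,\bar W)\in\Wsp$ with $\|\bar w\|\le\eta$ and $z+U\bar u\in K_0$.
\end{lemma}

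\begin{proof}
By Lemma~\ref{lem:ident} and compactness, it suffices to treat a sequence of roundings with $t\downarrow0$ along which $T$ converges to a frame $(\bar x,\bar U,\bar P)$. Consider the following linear equations for $w\in\Wsp$:
\begin{equation}\label{align}
\begin{aligned}
\big(\bar U^T(z+Uu-\bar x)\big)_i&=0&&\text{if }a_i>0,\\
\big(\bar U^TU(I+\Xi)\big)_{il}&=0&&\text{if }a_i>a_l,\\
\big(\bar P^TP(I+W)\big)_{jl}&=0&&\text{if }b_j<b_l.
\end{aligned}
\end{equation}
This is a square system whose matrix tends to the identity and whose right-hand side tends to zero. So it eventually has a solution $\bar w$, and $\bar w\to0$.

Let $V_0$ be the span of the columns of $\bar U$ with $a_i=0$. By \eqref{exp1}, we have $z+c(\Ball\cap V_0)\subseteq K_t$ for a constant $c>0$. Passing to the limit gives $\bar x+c(\Ball\cap V_0)\subseteq K_0$. The point $x':=z+U\bar u$ lies in $\bar x+V_0$ and tends to $\bar x$. Thus eventually $x'\in K_0$, and $(x',\bar U,\bar P)$ is a frame. Let $\widehat G$ and $\widehat p_i$ denote the data in this frame.

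With $A:=\bar U^TU(I+\bar\Xi)$ and $D:=\bar P^TP(I+\bar W)$, we have
\[
G^{\bar w}(y)=D^T\widehat G(Ay)D,\qquad p_0^{\bar w}(y)=f^*+\widehat p_0(Ay),\qquad p_i^{\bar w}(y)=\widehat p_i(Ay)\quad(i\ge1).
\]
By \eqref{align}, $(Ay)_i$ involves only variables $y_l$ with $a_l\ge a_i$. Likewise, the $(j,l)$ entry of $D^T\widehat GD$ involves only entries $\widehat G_{j'l'}$ with $b_{j'}\ge b_j$ and $b_{l'}\ge b_l$. Neither operation lowers the excess of a term. Proposition~\ref{prop:limit}(i) now gives $\Phi_T(\bar w)=0$.
\end{proof}

\begin{theorem}\label{thm:local}
Under Assumption~\ref{ass}, there is a constant $C\ge1$ with the following property. For each $\eta\in(0,1/(16C)]$ there is $t_\eta>0$ such that, for every $t\le t_\eta$ and every $\kappa$-rounding of $K_t$, Algorithm~\ref{alg:local} is well defined and converges to a zero $\bar w$ of $\Phi$. The Jacobian $\Phi'(\bar w)$ is injective, the point $\bar x:=z+U\bar u$ is an optimal solution of \eqref{P}, and
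\begin{equation}\label{rate}
\|w^{j+1}-\bar w\|\le C\|w^j-\bar w\|^2,\qquad
\|x^j-\bar x\|\le\|w^j-\bar w\|\le\eta\,16^{\,1-2^j}.
\end{equation}
Each iteration takes $\poly(N)$ arithmetic operations.
\end{theorem}

\begin{proof}
The map $\Phi_T(w)$ is polynomial in $(T,w)$. By Theorem~\ref{thm:inj} and the compactness of $\Fr$, there is $C_0\ge1$ with the following property for all $T$ near $\Fr$. On the ball $\|w\|\le1/C_0$, the Jacobian $\Phi_T'(w)$ is injective and $C_0$-Lipschitz, and its pseudoinverse $\Phi_T'(w)^\dagger$ has norm at most $C_0$. Put $C:=C_0^2$. For small $t$, Lemmas~\ref{lem:ident} and~\ref{lem:zero} show that $\Phi=\Phi_T$ has this property and has a zero $\bar w$ with $\|\bar w\|\le\eta$ and $z+U\bar u\in K_0$.

If $\|w^j-\bar w\|\le\eta$, then $w^j$ lies in the above ball, and
\[
w^{j+1}-\bar w=\Phi'(w^j)^\dagger\big(\Phi(\bar w)-\Phi(w^j)-\Phi'(w^j)(\bar w-w^j)\big).
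\]
The right-hand side has norm at most $C\|w^j-\bar w\|^2$. Since $w^0=0$ and $C\eta\le1/16$, induction gives \eqref{rate}.
\end{proof}

\subsection{Globalization}

Algorithm~\ref{alg:local} needs a rounding of $K_t$ for a sufficiently small $t$. Neither $f^*$ nor $t_\eta$ is known in advance, and we now remove the need for both. Suppose that $S$ is given together with an enclosing ball and a separation routine, as is the case when $S$ is itself a ball.

We use two standard properties of the ellipsoid method \cite[Chapters 3 and 4]{GLS}. Given a convex body in a known ball and a separation routine for it, the method computes a $\kappa_m$-rounding in finitely many steps, where $\kappa_m$ depends only on $m$. It also minimizes a convex polynomial over the body to any prescribed accuracy. Separation for a constraint $G(x)+sI\succeq0$ is obtained by linearizing a violated inequality $v^T(G(x)+sI)v\ge0$.

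For $s\ge0$, let $f_s^*:=\min\{f(x)\mid x\in S,\ G(x)+sI\succeq0\}$. For $\nu=2,3,\dots$, put $t_\nu:=2^{-\nu}$ and $s_\nu:=2^{-\nu^2}$. \emph{Task $\nu$} uses the ellipsoid method to compute a number $\varphi_\nu\in[f^*_{s_\nu},f^*_{s_\nu}+t_\nu/4]$, and then a $\kappa_m$-rounding $(z_\nu,B_\nu)$ of
\[
K'_\nu:=\{x\in S\mid G(x)+\tfrac12t_\nu I\succeq0,\ f(x)\le\varphi_\nu+\tfrac12t_\nu\}.
\]
This set has nonempty interior because $s_\nu<t_\nu/2$.

\begin{lemma}\label{lem:task}
For all large $\nu$, we have $|\varphi_\nu-f^*|\le t_\nu/4$, and $(z_\nu,7B_\nu)$ is a $7\kappa_m$-rounding of $K_{t_\nu}$.
\end{lemma}

\begin{proof}
By compactness, $f^*_s\uparrow f^*$ as $s\downarrow0$. By (F1), $f^*-f^*_s=O(s^e)$ for some $e>0$. Since $s_\nu^e=o(t_\nu)$, the first claim follows. It implies $K_{t_\nu/4}\subseteq K'_\nu\subseteq K_{t_\nu}$. For $x^*\in K_0$, inclusion \eqref{shrink} gives $K_{t_\nu}\subseteq4K_{t_\nu/4}-3x^*\subseteq z_\nu+7B_\nu\Ball$.
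\end{proof}

\begin{algo}\label{alg:global}
Each iteration advances the sequence of Tasks $2,3,\dots$ by one ellipsoid step. It also performs one step of the current run of Algorithm~\ref{alg:local}, if there is such a run. If there is none, it starts one from $t_\nu$ and $(z_\nu,7B_\nu)$, where $\nu$ is the first completed task not yet used. After its $j$th step, a run is abandoned unless that step was well defined and
\begin{equation}\label{tests}
\begin{gathered}
\|w^j-w^{j-1}\|\le2^{-2^j},\qquad(1-2^{-j})x^j+2^{-j}z_2\in S,\\
G(x^j)+2^{-j}I\succeq0,\qquad f(x^j)\le\varphi_{\nu'}+t_{\nu'}+2^{-j}.
\end{gathered}
\end{equation}
Here $\nu'$ is the last completed task. The output is the latest iterate $x^j$.
\end{algo}

\begin{theorem}\label{thm:global}
Under Assumption~\ref{ass}, each iteration of Algorithm~\ref{alg:global} takes $\poly(N)$ arithmetic operations, spectral decompositions and calls to the separation routine. There are an optimal solution $\bar x$ of \eqref{P} and an integer $j_0$ such that, for every $j\ge1$, the output of iteration $j_0+j$ is within $2^{-2^j}$ of $\bar x$.
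\end{theorem}

\begin{proof}
The cost bound is clear. We first show that a run with large index $\nu$ is never abandoned. Take $\kappa:=\max\{m,7\kappa_m\}$. By Lemma~\ref{lem:task} and Theorem~\ref{thm:local}, such a run satisfies \eqref{rate} with $\eta\le1/16$ as small as we wish. For $j\ge1$ this gives
\[
\|w^j-w^{j-1}\|\le2\cdot16^{-2^{j-1}}\le2^{-2^j},\qquad\|x^j-\bar x\|\le\eta2^{-j}.
\]
The point in the second test equals
\[
(1-2^{-j})\bar x+2^{-j}\big(z_2+(2^j-1)(x^j-\bar x)\big).
\]
It lies in $S$ for small $\eta$, because $z_2$ is an interior point of $S$. The last two tests also hold for small $\eta$, because $f$ and $G$ are Lipschitz near $S$ and $\varphi_{\nu'}+t_{\nu'}\ge f^*$ for all $\nu'\ge\nu$.

Hence some run, not necessarily one with large index, continues forever. By the first test, its iterates converge to a point $\bar x$ and satisfy
\[
\|x^j-\bar x\|\le\sum_{i>j}2^{-2^i}\le2^{-2^j}.
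\]
As $j\to\infty$, we have $\nu'\to\infty$ and $\varphi_{\nu'}\to f^*$. The other three tests then give $\bar x\in S$, $G(\bar x)\succeq0$ and $f(\bar x)\le f^*$. So $\bar x$ is optimal.
\end{proof}

\subsection{The KKT system}

So far no multiplier has been used. When one exists, it can be computed at the same rate.

\begin{corollary}\label{cor:kkt}
Let $f$ be a convex polynomial and $G$ a concave polynomial matrix on $\R^m$, and suppose that \eqref{KKT} has a solution. Then there are a polynomial map $\Psi$, a zero $\bar\omega$ of $\Psi$ with injective Jacobian, and an affine map that sends $\bar\omega$ to a solution of \eqref{KKT}. The map $\Psi$ and its Jacobian can be evaluated in $\poly(N)$ operations. The Gauss--Newton method for $\Psi$ converges locally and Q-quadratically to $\bar\omega$, and along it the residual $\|F\|$ tends to zero R-quadratically.
\end{corollary}

\begin{proof}
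Let $(x^*,\Gamma^*)$ solve \eqref{KKT}, and let $S$ be a ball containing $x^*$. Theorem~\ref{thm:local} provides a system $\Phi(w)$ with a nonsingular zero $\bar w$, and an affine map $x(w)$, such that $\bar x:=x(\bar w)$ is feasible and $f(\bar x)=f(x^*)$. The convex function $f+\langle\Gamma^*,G\rangle$ has minimum value $f(x^*)$, and its value at $\bar x$ is at most $f(x^*)$. So $(\bar x,\Gamma^*)$ also solves \eqref{KKT}.

For a parameter $x$, consider the following constraints on $\Gamma\in\Sym^n$:
\[
-\Gamma\succeq0,\qquad\nabla f(x)+G'(x)^*\Gamma=0,\qquad\langle\Gamma,G(x)\rangle=0,\qquad\|\Gamma\|\le\|\Gamma^*\|+1.
\]
For $x=\bar x$ and zero objective, they form a problem of size $\poly(N)$ that satisfies Assumption~\ref{ass}. Theorem~\ref{thm:local} provides a system $\widetilde\Phi(v;\bar x)$ with a nonsingular zero $\bar v$ that represents a multiplier.

Keep the triple $T$ and the selection of unknowns and equations of this second system fixed, and let $x$ vary. Then $\widetilde\Phi(v;x)$ is polynomial in $(v,x)$. The map
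\[
\Psi(w,v):=\big(\Phi(w),\ \widetilde\Phi(v;x(w))\big)
\]
vanishes at $\bar\omega:=(\bar w,\bar v)$. Its Jacobian there is block triangular with injective diagonal blocks, so it is injective. The rate follows as in Theorem~\ref{thm:local}, and the last claim holds because $F$ is locally Lipschitz.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples lie outside the range of methods that need an injective derivative of $F$. The third shows where convexity enters.

\begin{example}
Minimize $x$ subject to $-x^2\ge0$ and $x\in[-1,1]$. No multiplier exists. For small $t$ we have $K_t=[-\sqrt t,t]$, so $a_1=b_1=c_0=\frac12$. The only unknown is $u$. With $U=1$, the terms of negative excess give
\[
\Phi(u)=\big(-(z+u)^2,\ -2(z+u)\big).
\]
This system has a nonsingular zero, and it represents the solution $\bar x=0$.
\end{example}

\begin{example}
Minimize $x_m$ over the unit ball subject to $\Diag(x_2-x_1^2,\dots,x_m-x_{m-1}^2)\succeq0$, where $m\ge3$. The solution is $0$. Along the curve $x_i=s^{2^{i-1}}$, the multipliers can be chosen so that all KKT conditions hold except stationarity in $x_1$. That equation has residual $2^{m-1}s^{2^{m-1}-1}$, so the KKT system is degenerate to exponentially high order. The exponents $a_i=2^{i-m}$ are correspondingly small. Yet $\Phi$ has degree at most four, $O(m^2)$ unknowns and $O(m^4)$ equations.
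\end{example}

\begin{example}
Minimize the nonconvex function $(x_2-x_1^2)^2+x_1^6$ over the unit disc, with $G\equiv1$. The level sets are thin strips around a parabola, and they admit no $\kappa$-rounding with bounded $\kappa$. Their convex hulls have exponents $a=(\frac16,\frac13)$, for which the part of lowest weight is $(y_2-y_1^2)^2$. This polynomial is invariant under the flow of $\xi(y)=(1,2y_1)$. Accordingly, the direction $u_1=1$, $\Xi_{21}=2$ lies in the kernel of the Jacobian of the system formed with $c_0=\frac23$. What fails is Proposition~\ref{prop:limit}(ii).
\end{example}

\section{Conclusions}\label{sec:con}

For convex semidefinite programs with polynomial data, regularity conditions are needed neither for quadratic convergence nor for keeping the cost of a Newton step polynomial. The level sets determine a nonsingular system of polynomial size, and degeneracy affects only the time it takes to identify that system.

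Several questions remain open. The main one is quantitative: we do not know whether the delay $j_0$ in Theorem~\ref{thm:global} can be made polynomial in the bit size of the data by some other method. It would also be useful to treat nonconvex problems, and polynomials of large degree given by short arithmetic circuits, as in hyperbolic programming. Finally, we have not tested the method numerically, and its behaviour in floating-point arithmetic remains to be studied.

\end{document}
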